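# Braidings of finite growth and their Nichols algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weight theory is constructed for the comodules over any affine coquasitriangular Hopf algebra of finite Gelfand-Kirillov dimension. The braiding becomes triangular over a graded braided category with finitely many simple objects in each degree. No semisimplicity is assumed and the characteristic is arbitrary. In characteristic zero it follows that every generic braiding of this kind has the same braid group representations as a module over a quantum supergroup. Among the irreducible generic braidings, those whose Nichols algebra has finite Gelfand-Kirillov dimension are determined.

## 1. Introduction

The Nichols algebra $\mathfrak B(V)$ of a braided vector space $(V,c)$ is the direct sum of the images of the quantum symmetrizers on the spaces $V^{\otimes n}$. For diagonal braidings in characteristic zero it is known when its Gelfand-Kirillov dimension is finite [Ro, AS, He, AG]. Ufer [U1] reduced the case of $U_q(\mathfrak g)$-modules to the diagonal one. His reduction needs a weight decomposition for which the braiding is triangular, and so does his PBW theorem [U2]. A general solution of the braid equation comes with no such decomposition. The purpose of this paper is to construct one.

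Say that a finite-dimensional braided vector space has *finite growth* if it is a comodule, with the induced braiding, over a coquasitriangular Hopf algebra $H$ of finite Gelfand-Kirillov dimension. Examples are diagonal braidings, weight modules over quantum groups and supergroups (also at roots of unity), and Yetter-Drinfel'd modules over finite-dimensional Hopf algebras.

The first main result, theorem 6.1, holds for all these braidings and in every characteristic. It gives a dimension preserving tensor functor from $H$-comodules to a braided category $\mathcal D$. This category is graded by a lattice and has finitely many simple objects in each degree. The functor makes the braiding triangular, and the diagonal part is the braiding of $\mathcal D$. For a quantum group it is the restriction to a maximal torus.

The second main result, theorem 8.1, is a classification in characteristic zero. Call $c$ *generic* if the full twists on all $V^{\otimes n}$ are diagonalizable and their eigenvalues generate a torsion-free group. For every generic braiding of finite growth there is a module $M$ over a quantum supergroup with
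$$V^{\otimes n}\cong M^{\otimes n}\quad\text{as braid group representations, for all } n.$$
The supergroup belongs to a direct sum of finite-dimensional contragredient Lie superalgebras.

As an application, Ufer's reduction becomes available for these braidings. If $V$ is irreducible, then $\mathfrak B(V)$ has finite Gelfand-Kirillov dimension if and only if an extended Dynkin diagram is again of finite type. The Hilbert series is then an explicit product (theorem 9.1).

Earlier recognition theorems start from more information. Drinfel'd [Dr] treats formal deformations of symmetric categories. Deligne [De] and Etingof and Gelaki [EG1, EG2] treat symmetric and quasisymmetric braidings. Kazhdan and Wenzl [KW] and Tuba and Wenzl [TW] prescribe semisimple fusion rules, and Hai [Ha] prescribes the Hecke relation. Here the fusion rules and the minimal polynomial of $c$ are unknown, and the category need not be semisimple.

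Some restrictions remain. The categories $\mathcal D$ include the comodule categories of finite-dimensional Hopf algebras and are not classified here. Not every module over a quantum supergroup is generic. Theorem 8.1 fails without a growth condition, as is shown by Gurevich's Hecke symmetries whose exterior algebra has Hilbert series $1+dt+t^2$ with $d\geq3$ [Gu].

The proof filters $H$ by a valuation on its Grothendieck semiring. The associated graded algebra is an analogue of the horospherical contraction of a reductive group [Po]. The central point is that its modules are flat modulo torsion. For this, Skryabin's use of weakly finite rings [Sk] is combined with a linear form of Petridis' proof of the Plünnecke inequality [Pe].

Section 2 collects basic notions, and sections 3 and 4 prove the flatness statement. Section 5 attaches a graded category to each valuation, and section 6 selects the valuation. Sections 7 and 8 treat generic braidings. Section 9 contains the results on Nichols algebras.

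The field $k$ is algebraically closed. Comodules are finite-dimensional right comodules unless stated otherwise, and coactions are written $x\mapsto x_{(0)}\otimes x_{(1)}$.

## 2. Basic concepts

### 2.1. Braided categories and comodules

Tensor categories are $k$-linear, abelian and rigid, with objects of finite length and $\operatorname{End}(\mathbf 1)=k$. Tensor functors are exact. A *dimension function* is a real function on objects that is additive on exact sequences, multiplicative, and at least $1$ on non-zero objects.

In a braided tensor category write $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. The quotient of the Drinfel'd isomorphisms $X\to X^{**}$ for the braiding and for its reverse is a natural automorphism $z$ with
$$z_{X\otimes Y}=(c^2_{X,Y})^2(z_X\otimes z_Y).\tag{2.1}$$

From now on $H$ is a Hopf algebra of finite Gelfand-Kirillov dimension with universal $r$-form $r$. It is generated as a Hopf algebra by the coefficient coalgebra $C_V$ of a comodule $V$. Let $\mathcal C$ be its category of comodules. A comodule is *positive* if it is a subquotient of a direct sum of powers $V^{\otimes n}$, $n\geq0$.

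A simple subquotient $L$ of $X^{\otimes n}$ satisfies $(\dim L)^2\leq\dim C_X^n$. So its dimension is bounded by a polynomial in $n$. Every dimension function $d$ on $\mathcal C$ satisfies $d(X)^n\geq\operatorname{length}X^{\otimes n}$, and therefore
$$d(X)\geq\dim X.\tag{2.2}$$

A ring is *weakly finite* if surjective endomorphisms of its finitely generated free modules are bijective. The intersection of all ideals of finite codimension in $H$ is a Hopf ideal, and $r$ vanishes on it in either argument. The quotient is residually finite-dimensional, hence weakly finite. Passing to it does not change the braiding of a comodule. So assume that $H$ is weakly finite.

### 2.2. Valuations

**Definition 2.1.** A *gauge* on a braided tensor category is a real function $p$ on the non-zero objects with the following properties:

- $p(X)$ is the maximum of $p$ on the composition factors of $X$;
- $p(\mathbf 1)=0$ and $p(X\otimes Y)\leq p(X)+p(Y)$.

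It is a *valuation* if always $p(X\otimes Y)=p(X)+p(Y)$.

The following argument is the usual one for multiplicative seminorms [Be].

**Lemma 2.2.** *For every gauge $p$ and every $U\neq0$ there is a valuation whose value at $U$ is $a=\lim p(U^{\otimes n})/n$.*

*Proof.* The function $p^\infty(X)=\lim p(X^{\otimes n})/n$ is a gauge below $p$. If $p=p^\infty$, then
$$p_Y(X)=\inf_n\big(p(X\otimes Y^{\otimes n})-np(Y)\big)$$
is a gauge below $p$, and $p_Y(X\otimes Y)=p_Y(X)+p(Y)$. These infima are finite because $\mathbf 1$ occurs in $X\otimes X^*$.

Consider the gauges $p'$ with $p'(X\otimes U)=p'(X)+a$ for all $X$. This set contains $(p^\infty)_U$. It is closed under both operations and under infima of chains. A minimal element is fixed by the operations, so it is a valuation. ∎

### 2.3. Diagonal braidings and quantum supergroups

Let $\operatorname{char}k=0$, and let $(q_{ij})$ be a diagonal braiding for which the products $q_{ij}q_{ji}$, including those with $i=j$, generate a torsion-free group. Call it *of super type* if each component of its Dynkin diagram belongs to a finite-dimensional contragredient Lie superalgebra, with parameters that are not roots of unity. This includes the finite Cartan types and the single vertex with label $-1$. Three known facts will be used.

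1. The Nichols algebra has finite Gelfand-Kirillov dimension if and only if its root system is finite [AG]. By the list in [He], as sorted in [AA], this means that the braiding is of super type apart from isolated vertices with label $1$. The other diagrams in the list are excluded by torsion-freeness.
2. For a connected diagram of super type, the bicharacter of the root lattice with values $q_{ij}q_{ji}$ has a non-zero radical only for $\mathfrak{sl}(m|m)$. Indeed the other Cartan matrices are invertible.
3. In type $\mathfrak{sl}(m|n)$ the diagram is a chain. A vertex label different from $-1$ is inverse to the adjacent edge labels. At an inner vertex with label $-1$ the two edge labels are inverse to each other. For a disjoint union of such chains the defining relations have the following degrees [Ya, AA]:
   - $2\alpha_i$ with $q_{ii}=-1$;
   - $\alpha_i+\alpha_j$ with $i\neq j$ not adjacent;
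   - $2\alpha_i+\alpha_j$ with $i,j$ adjacent and $q_{ii}\neq-1$;
   - $\alpha_{i-1}+2\alpha_i+\alpha_{i+1}$ with $q_{ii}=-1$.

**Definition 2.3.** A *supergroup datum* consists of a finitely generated abelian group $\Lambda$, a symmetric bicharacter $b$ of $\Lambda$, a homomorphism $\deg:\Lambda\to\mathbb R$, and elements $\alpha_1,\dots,\alpha_m$ of positive degree such that $q_{ij}=b(\alpha_i,\alpha_j)^{-1}$ is of super type.

On a $\Lambda$-graded space let $K_\nu$ act in weight $\lambda$ by $b(\nu,\lambda)^{-1}$. A *module* for the datum is a finite-dimensional $\Lambda$-graded space with operators $E_i,F_i$ of weights $\alpha_i,-\alpha_i$. The $E_i$ and the $F_i$ satisfy the relations of the two dually paired Nichols algebras $U^+$ and $U^-$ of the datum, and
$$[E_i,F_j]=\delta_{ij}(K_{\alpha_i}^{-1}-K_{\alpha_i}).$$
If $e_a,f_a$ are homogeneous dual bases of $U^+,U^-$, the braiding on vectors of weights $\lambda,\mu$ is
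$$c(x\otimes y)=b(\lambda,\mu)\sum_a f_ay\otimes e_ax.\tag{2.3}$$
For $b(\lambda,\mu)=q^{-(\lambda,\mu)}$ on a weight lattice these are the usual $U_q(\mathfrak g)$-modules [Ja].

## 3. An inequality for comodules

Let $\mathcal L$ be a space of linear maps $T\to T'$ between finite-dimensional spaces. Suppose that $\operatorname{codim}\mathcal LT_1\leq\operatorname{codim}T_1$ for all subspaces $T_1\subset T$. Then $\mathcal L\otimes M_n(k)$ contains a surjective map for some $n$. For $\dim T=\dim T'$ this is the description of semistable Kronecker modules by determinants [DW], [GGOW, Theorem 1.4]. The general case follows by adding to $T'$ a summand $T''$ of the missing dimension, and adding $\operatorname{Hom}(T,T'')$ to $\mathcal L$.

**Lemma 3.1.** *Let $\pi:Y\otimes W\to Z$ be a morphism of comodules with $Y\neq0$. For a subspace $Y_1\subset Y$ write $Y_1W=\pi(Y_1\otimes W)$. Let $\kappa$ be the minimum of $\dim Y_1W/\dim Y_1$ over all non-zero subspaces.*

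*(a) There is a largest subspace $Y_0$ attaining $\kappa$, and it is a subcomodule.*

*(b) For every finite-dimensional space $X$ and every subspace $N\subset X\otimes Y$, the space $NW\subset X\otimes Z$ has dimension at least $\kappa\dim N$.*

*Proof.* For (b) filter $X$ by a complete flag and pass to associated graded spaces.

The function $\dim Y_1W$ is submodular, so a sum of subspaces attaining $\kappa$ attains $\kappa$. Assume $Z=YW$ and $Y_0\neq Y$. By induction on $\dim Y$ it suffices to find a proper subcomodule containing $Y_0$.

Choose a proper subspace $Y_1$ for which $\operatorname{codim}Y_1W/\operatorname{codim}Y_1=u/v$ is maximal. Then $u/v\geq\dim Z/\dim Y>\kappa$. Consider the maps $Y^u\to Z^v$ given by matrices with entries in $W$. They satisfy the condition above. So for some $n$ there is a matrix $(w_{ij})$ over $W$ that defines a surjection $P:Y^{un}\to Z^{vn}$.

Let $\tilde P:Y^{un}\otimes H\to Z^{vn}\otimes H$ be the left $H$-linear map with entries
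$$y\otimes h\mapsto\pi(y\otimes w_{ij(0)})\otimes hw_{ij(1)}.$$
The bijections $y\otimes h\mapsto y_{(0)}\otimes hy_{(1)}$ carry $P\otimes\mathrm{id}$ to $\tilde P$. Hence $\tilde P$ is surjective. It induces a surjection
$$(Y/Y_1)^{un}\otimes H\to(Z/Y_1W)^{vn}\otimes H$$
between free modules of equal rank. By weak finiteness this map is injective.

Let $Y'\subset Y_1$ and $Z'\subset Y_1W$ be the largest subcomodules, so that $Y'W\subset Z'$. Suppose $Py\in Z'^{vn}$. By the injectivity just proved, the coaction maps $y$ into $Y_1^{un}\otimes H$. Thus $y\in Y'^{un}$. With $Y_2=Y_0\cap Y'$ this gives
$$u\dim(Y_0/Y_2)\leq v\dim(Y_0W/Y_2W)\leq v\kappa\dim(Y_0/Y_2).$$
Hence $Y_0\subset Y'$. ∎

The proof only uses that $H$ is weakly finite with bijective antipode. So it also applies to left comodules, to gradings by abelian groups, and with the order of the factors reversed. As $Y_0$ is canonical, it is stable under all such structures that $\pi$ respects.

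## 4. The graded algebra of a valuation

Fix a valuation $\ell$ on $\mathcal C$. For any right comodule $X$, let $X_{\leq t}$ be the sum of its finite-dimensional subcomodules with $\ell\leq t$. Define $X_{<t}$ likewise. The subcoalgebras $H_{\leq t}$ form an algebra filtration. Put
$$B=\bigoplus_{t\in\mathbb R}B(t),\qquad B(t)=H_{\leq t}/H_{<t}.$$
Note that $B(t)_{<t}=0$.

Let $\mathcal E$ be the category of all $\mathbb R$-graded $H$-bicomodules, with braiding
$$x\otimes y\mapsto r^{-1}(x_{(-1)},y_{(-1)})\,y_{(0)}\otimes x_{(0)}\,r(x_{(1)},y_{(1)}).$$
It contains $\mathcal C$, placed in degree zero with trivial left coaction. The defining identity of $r$ says that $H$ is commutative for this braiding. Hence so is $B$. In this section *subobject* means finite-dimensional subobject in $\mathcal E$.

**Lemma 4.1.** *The socle of $B$ is multiplicity free. The product of two non-zero subobjects of $B$ is non-zero.*

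*Proof.* A non-zero subobject of $B(t)$ is the image of a finite-dimensional subcoalgebra with $\ell=t$. This subcoalgebra contains $C_L$ for some simple $L$ with $\ell(L)=t$. So the socle consists of the images of the $C_L$. The product $C_LC_{L'}=C_{L\otimes L'}$ has valuation $\ell(L)+\ell(L')$, so its image is non-zero. ∎

### 4.1. Almost invariant subspaces

Put $H_n=(k+C_V)^n$, and let $B_n\subset B$ be its associated graded space. By polynomial growth there is a non-principal ultrafilter on $\mathbb N$ along which $\dim H_{n+m}/\dim H_n\to1$ for every $m$. All limits involving $H_n$ or $B_n$ are taken along it.

For every finite-dimensional subspace $Y\subset H$ containing $1$,
$$\lim\ \dim YH_n/\dim H_n=1.\tag{4.1}$$
It is enough to check this on the algebra generators $C_V$ and $S(C_V)$, and for $C_V$ it is clear. For $X\in\mathcal C$ consider the bijection
$$\gamma_X:X\otimes H\to X\otimes H,\qquad x\otimes h\mapsto x_{(0)}\otimes x_{(1)}h.$$
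The space $\gamma_V(V\otimes H_n)$ has codimension $o(\dim H_n)$ in $V\otimes H_{n+1}$. Applying $\gamma_V^{-1}$ shows that $S(C_V)$ maps a subspace of $H_n$ of codimension $o(\dim H_n)$ into $H_n$.

Passing to leading terms gives (4.1) for $B$ and $B_n$ as well.

### 4.2. Modules modulo torsion

A *module* is now a right $B$-module in $\mathcal E$. The inverse braiding makes it a bimodule, and modules form a monoidal category under $\otimes_B$ [Pa]. The free modules $X_B=X\otimes B$ are flat on both sides. The braiding $c_{X,Q}$ gives them half-braidings
$$\sigma_{X,Q}:X_B\otimes_BQ\to Q\otimes_BX_B,$$
and $\sigma_{X,X'_B}=c_{X,X'}\otimes\mathrm{id}$. For subobjects $Y\subset B$ and $E\subset Q$ one has $YE=EY$.

A module is *torsion* if each of its subobjects is killed by a non-zero subobject of $B$. By lemma 4.1 the torsion modules form a localizing subcategory, and free modules are torsion-free. Free resolutions show that $\operatorname{Tor}_i(Q,Q')$ is torsion if $Q$ or $Q'$ is. So $\otimes_B$ descends to the quotient category.

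**Lemma 4.2.** *Let $E$ be a subobject of a torsion-free module, and let $Y\neq0$ be a subobject of $B$.*

*(a) $\dim EY\geq\dim E$.*

*(b) For every subspace $N\subset X\otimes Y$ one has $\dim NE\geq\dim N\,\dim E/\dim Y$.*

*Proof.* (a) Assume $E\neq0$. Lemma 3.1 for $E\otimes Y\to EY$ gives a number $\kappa$ and a subobject $E_0$. Let $Y'\subset B$ be a subobject, and let $N'$ be the kernel of $Y'\otimes E_0\to Y'E_0$. The space $N'Y$ lies in the kernel of $Y'\otimes E_0Y\to Y'E_0Y$. So
$$\dim Y'E_0Y\leq\kappa\dim(Y'\otimes E_0)-\kappa\dim N'=\kappa\dim Y'E_0.$$
By commutativity and induction, $1\leq\dim E_0Y^n\leq\kappa^n\dim E_0$. Hence $\kappa\geq1$.

(b) For $Y\otimes E\to YE$ the minimal ratio is attained at a subobject of $Y$. By (a) it is at least $\dim E/\dim Y$. Now apply lemma 3.1(b). ∎

Call a module *bounded* if it is a subquotient of $X_B$ for some finite-dimensional $X$. Define
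$$\operatorname{rk}Q=\sup_E\ \lim\ \dim EB_n/\dim B_n,$$
where $E$ runs through the subobjects of $Q$.

**Proposition 4.3.** *The bounded modules modulo torsion form an abelian monoidal category $\mathcal Q$ with biexact tensor product and $\operatorname{End}(\mathbf 1)=k$. The rank is a dimension function on $\mathcal Q$, and $\operatorname{rk}X_B=\dim X$. In particular all objects have finite length.*

*Proof.* **Step 1: Additivity.** For a submodule $N\subset X_B$,
$$\operatorname{rk}N=\lim\frac{\dim N\cap(X\otimes B_n)}{\dim B_n}=\sup_Y\frac{\dim N\cap(X\otimes Y)}{\dim Y}.\tag{4.2}$$
The first term is at most the second by (4.1), and the second is at most the third. The third is at most the first by lemma 4.2(b).

Thus, for a suitable $E\subset N$, the space $EB_n$ agrees with $N\cap(X\otimes B_n)$ up to an arbitrarily small proportion. It follows that $\operatorname{rk}N/N'=\operatorname{rk}N-\operatorname{rk}N'$.

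Torsion modules have rank zero. Indeed, by (4.1) and lemma 4.2(a), $YB_n$ agrees with $B_n$ up to $o(\dim B_n)$ dimensions whenever $Y\neq0$.

Conversely, let $E\neq0$ be a subobject of a torsion-free module $Q$. The morphism $B_n\to E^*\otimes EB_n$ is injective, so
$$\operatorname{rk}Q\geq1/\dim E.\tag{4.3}$$

**Step 2: Flatness.** For $N\subset X_B$ let $NQ\subset X\otimes Q$ be the image of $N\otimes_BQ$. For bounded $Q$ put
$$e(Q)=\operatorname{rk}NQ-\operatorname{rk}N\operatorname{rk}Q.$$
Apply lemma 4.2(b) to the subobjects $EB_n$ of the torsion-free quotient of $Q$. Together with (4.2) this gives $e(Q)\geq0$. For $Q'\subset Q$,
$$e(Q)=e(Q')+e(Q/Q')+\operatorname{rk}\frac{NQ\cap(X\otimes Q')}{NQ'}.$$
Since $e$ vanishes on free modules, all these terms always vanish.

For free $Q$ the last module is $\operatorname{Tor}_1(X_B/N,Q/Q')$. Passing to filtered colimits, $\operatorname{Tor}_1(X_B/N,-)$ takes only torsion values. The long exact sequences then show that every $N/N'$ is flat modulo torsion, and that $(N/N')\otimes_BQ\cong NQ/N'Q$ modulo torsion. This module is bounded, and its rank is the product of the ranks. Flatness on the other side follows from the mirror image of the argument.

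**Step 3: Lower bound and unit.** Let $Q$ be a bounded module that is not torsion, generated by a subobject $E$. Then $Q^{\otimes n}$ is not torsion and is generated by the image of $E^{\otimes n}$. So it has a torsion-free subquotient that contains a simple subquotient of $E^{\otimes n}$. The dimension of the latter is polynomially bounded in $n$. By (4.3), $(\operatorname{rk}Q)^n$ is bounded below by the inverse of a polynomial. Hence $\operatorname{rk}Q\geq1$.

In particular the unit is simple. An endomorphism of it is given by a morphism from a non-zero ideal to $B$. By lemma 4.1 this morphism is a scalar on some simple subobject. Hence it is that scalar in $\mathcal Q$. ∎

## 5. Turning comodules into graded objects

**Theorem 5.1.** *For every valuation $\ell$ there are a braided tensor category $\mathcal D=\bigoplus_{s\in\mathbb R}\mathcal D_s$ with a dimension function $\operatorname{rk}$, and a tensor functor $G=\bigoplus G_s:\mathcal C\to\mathcal D$ with $\operatorname{rk}G(X)=\dim X$. Every object of $\mathcal D$ is a subquotient of some $G(X)$, and the following hold.*

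*(a) $G(c_{X,Y})$ maps $G_s(X)\otimes G_u(Y)$ into $\bigoplus_{v\geq0}G_{u-v}(Y)\otimes G_{s+v}(X)$. The component with $v=0$ is the braiding of $\mathcal D$.*

*(b) The highest degree of $G(X)$ is $\ell(X)$. Write $\operatorname{top}X=G_{\ell(X)}(X)$.*

*(c) For positive $Y\neq0$ put $u=s+\ell(Y)$ and $Z=(X\otimes Y)_{\leq u}$. The projection $G_u(Z)\to G_s(X)\otimes\operatorname{top}Y$ defines a morphism*
$$G_u(Z)\otimes(\operatorname{top}Y)^*\to G_s(X).$$
*As $Y$ varies, these morphisms are jointly epimorphic.*

*Proof.* **Step 1: Slopes.** For $0\neq z\in X\otimes H$ let $p(z)$ be the least $t$ with $z\in X\otimes H_{\leq t}$. Let $q(z)$ be the least $t$ with $z\in(X\otimes H)_{\leq t}$. The map $\gamma_X$ carries the diagonal coaction to the coaction on $H$ alone. So $q=p\circ\gamma_X$, and $q-p$ is bounded.

A finite-dimensional subspace $T\subset X\otimes H$ has a basis adapted to both filtrations. Call the values of $q-p$ on this basis the *slopes* of $T$. They are counted as follows.

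- The number of slopes $\leq s$ is the dimension of the span of the leading terms of all $z\in T$ with $q(z)\leq p(z)+s$.
- The number of slopes $\geq s$ is the dimension of the span of the leading terms of all $\gamma_X(z)$ with $z\in T$ and $q(z)\geq p(z)+s$.

Both spans lie in $X\otimes B$ and grow with $T$. Hence enlarging $T$ by $j$ dimensions changes either number by at most $j$.

**Step 2: The filtration.** For $T=X\otimes H_m$ denote the two spans by $N_m(s)$ and $L_m(s)$. The first is a subobject of $X_B$. Let $\Psi_s(X)$ be the submodule generated by all $N_m(s)$.

Since $\gamma_X$ is right $H$-linear, $N_m(s)B_n\subset N_{m+n}(s)$ and $L_m(s)B_n\subset L_{m+n}(s)$. The first inclusion, together with (4.1) and (4.2), gives
$$\operatorname{rk}\Psi_s(X)=\lim\ \dim N_n(s)/\dim H_n.$$
In $\mathcal Q$ the $\Psi_s(X)$ form a finite filtration of $X_B$, natural in $X$.

This filtration is right continuous. To see this, let $\rho$ be the rank of $\Psi_{s+\epsilon}(X)$ for small $\epsilon>0$. Given $m$, choose $s'>s$ such that $X\otimes H_m$ has no slope in $(s,s')$. Lemma 4.2(b) gives
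$$\frac{\dim(X\otimes H_m)-\dim N_m(s)}{\dim(k+C_X)H_m}
=\frac{\dim L_m(s')}{\dim(k+C_X)H_m}
\leq\lim\frac{\dim L_n(s')}{\dim H_n}\leq\dim X-\rho.$$
The limit in $m$ yields $\operatorname{rk}\Psi_s(X)\geq\rho$.

**Step 3: Tensor products.** The product $(X\otimes H)\otimes(X'\otimes H)\to X\otimes X'\otimes H$ is right colinear. So it is compatible with both $p$ and $q$, and
$$\sum_{s+t=u}\Psi_s(X)\otimes\Psi_t(X')\subset\Psi_u(X\otimes X').\tag{5.1}$$
Let $\mu(X)$ be the mean of the jumps of $\Psi(X)$, weighted by rank. It is the limit of the mean slope of $X\otimes H_n$. By proposition 4.3 the filtration on the left of (5.1) has mean $\mu(X)+\mu(X')$. So (5.1) is an equality as soon as $\mu$ is additive.

On $T=X\otimes X'\otimes H_n$ consider the three functions
$$p,\qquad p\circ(\gamma_{X'})_{23},\qquad p\circ(\gamma_X)_{13}(\gamma_{X'})_{23}=p\circ\gamma_{X\otimes X'}.$$
The sum of such a function over an adapted basis does not depend on the basis. So the mean slope between the first and the third function is the sum of the two intermediate mean slopes.

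The first of these tends to $\mu(X')$. The second is the mean slope of $(\gamma_{X'})_{23}T$ for the pair $p$, $p\circ(\gamma_X)_{13}$. By (4.1) this space differs from $T$ by $o(\dim H_n)$ dimensions. By step 1 its mean slope tends to $\mu(X)$.

Consequently $G(X)=\operatorname{gr}^\Psi X_B$ is a monoidal functor to the graded objects of $\mathcal Q$. In particular $G_{-s}(X^*)$ is dual to $G_s(X)$.

**Step 4: Exactness and highest degree.** Put
$$\Phi_s(X)=\bigoplus_t\,(X\otimes B(t))_{\leq t+s}\supset\Psi_s(X).$$
These submodules also satisfy (5.1), and $\Phi_s(\mathbf 1)=0$ for $s<0$. So $\Phi_s(X)$ pairs to zero with $\Psi_t(X^*)$ for all $t<-s$. The duality from step 3 forces $\Phi_s(X)=\Psi_s(X)$ in $\mathcal Q$.

For $X'\subset X$ one has $\Phi_s(X')=\Phi_s(X)\cap X'_B$. Hence $G$ preserves monomorphisms, and by duality epimorphisms. Counting ranks shows that $G$ is exact.

Let $t=\ell(Y)$. Clearly $\Phi_t(Y)=Y_B$. Let $Y^\natural$ be the space $Y$ in degree $-t$, with trivial right coaction and with left coaction $y\mapsto S(y_{(1)})\otimes y_{(0)}$. The coaction of $Y$ induces a non-zero morphism $Y\to Y^\natural\otimes B(t)$. This extends to a module map
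$$\delta:Y_B\to Y^\natural_B,$$
which is non-zero in $\mathcal Q$. It kills $\Phi_s(Y)$ for $s<t$, because $B(v)_{<v}=0$ for all $v$. This proves (b), and shows that $\delta$ factors through $\operatorname{top}Y$.

**Step 5: The braiding.** Let $\mathcal G\subset\mathcal Q$ consist of those $Q$ for which $\sigma_{X,Q}$ maps $\Psi_s(X)\otimes Q$ onto $Q\otimes\Psi_s(X)$, for all $X\in\mathcal C$ and all $s$. It is closed under direct sums, subquotients and tensor products.

The isomorphism $\sigma_{X,Y_B}=c_{X,Y}\otimes\mathrm{id}$ preserves the total filtration. By naturality of $\sigma$ it also maps $X_B\otimes\Psi_u(Y)$ onto $\Psi_u(Y)\otimes X_B$. It follows that $G_u(Y)\in\mathcal G$.

Thus $\sigma$ induces half-braidings on the $G_s(X)$, and $G$ takes values in the graded objects of the Drinfel'd center of $\mathcal G$. There the tensor product is biexact, so the objects having duals are closed under kernels and cokernels. Let $\mathcal D$ be the tensor category that the $G(X)$ generate among these objects. Statement (a) follows from the two properties of $\sigma_{X,Y_B}$ just noted.

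**Step 6: Generation.** Let $N\subset\Psi_s(X)$ be the preimage of the sum of the images in (c). Represent it by a submodule for which $X_B/N$ is torsion-free.

Take $Y=H_m\cap H_{\leq t}$ with $\ell(Y)=t$. This is a positive comodule. The image of $Z_B$ in $X_B\otimes\operatorname{top}Y$ lies in $N\otimes\operatorname{top}Y$. Apply $\mathrm{id}\otimes\delta$. For $\sum x\otimes y\in Z$ one obtains
$$\sum x\otimes y_{(1)}\otimes\overline{y_{(2)}}\in NY^\natural_B$$
modulo torsion, where the bar denotes the class in $B(t)$. Since $N$ is stable under the left coaction, $NY^\natural_B$ is $Y^\natural\otimes N$ up to the order of the factors. The quotient by it is torsion-free, so the inclusion holds exactly.

Now apply the counit to the middle factor. This gives $\sum x\otimes\bar y\in N$. These elements span the spaces $N_m(s)$, so $N$ is all of $\Psi_s(X)$. ∎

## 6. The triangular form of a braiding

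**Theorem 6.1.** *Let $H$ be an affine coquasitriangular Hopf algebra of finite Gelfand-Kirillov dimension. There are a finitely generated subgroup $\Lambda_0\subset\mathbb R$, a braided tensor category $\mathcal D=\bigoplus_{s\in\Lambda_0}\mathcal D_s$, and a dimension preserving tensor functor $G$ from $H$-comodules to $\mathcal D$ such that:*

*(a) $G(c)$ is triangular as in theorem 5.1(a), and its diagonal part is the braiding of $\mathcal D$;*

*(b) each $\mathcal D_s$ has only finitely many simple objects;*

*(c) for homogeneous $A,A'\in\mathcal D$, the ratio of any two eigenvalues of $c^2_{A,A'}$ is a root of unity.*

*Proof.* **Step 1: The valuation.** The values of a valuation $\ell$ lie in the group generated by the degrees of $G(V)$. There are at most $\dim V$ such degrees. Choose $\ell$ so that the group $\Lambda_0$ generated by its values has maximal rank. By theorem 5.1(c) all degrees of $\mathcal D$ lie in $\Lambda_0$.

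Let $\ell'$ be a valuation on $\mathcal D$. For $\epsilon>0$ the formula
$$\ell_\epsilon(X)=\max\{s+\epsilon\,\ell'(G_sX)\mid G_sX\neq0\}$$
defines a valuation on $\mathcal C$. For fixed $X$ and small $\epsilon$ it equals $\ell(X)+\epsilon\,\ell'(\operatorname{top}X)$.

Suppose that finitely many pairs $(\ell(X),\ell'(\operatorname{top}X))$ are independent over $\mathbb Z$. Then so are the numbers $\ell_\epsilon(X)$, for all small $\epsilon$ outside a countable set. By maximality of the rank there is a homomorphism $\varphi:\Lambda_0\to\mathbb R$ with
$$\ell'(\operatorname{top}X)=\varphi(\ell(X))\quad\text{for all }X\neq0.$$
The valuation $A\mapsto\ell'(A^*)$ gives a second homomorphism $\varphi'$ in the same way.

**Step 2: Valuations on $\mathcal D$ are at most zero on $\mathcal D_0$.** Put $A=\operatorname{top}X\otimes(\operatorname{top}X)^*$ and $a=\ell'(A)=(\varphi+\varphi')(\ell(X))$. Let $p_n$ be the proportion, measured by rank, of the composition factors of $A^{\otimes n}$ with $\ell'=na$. Such factors arise only from products of factors of $A$ with $\ell'=a$. Hence $p_n\leq p_1^n$.

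On the other hand, the class of $A^{\otimes n}$ is a sum of classes $[\operatorname{top}L\otimes(\operatorname{top}L')^*]$. Here $L,L'$ are composition factors of $X^{\otimes n}$ with valuation $n\ell(X)$. Each summand has $\ell'=na$ and polynomially bounded rank. So $1/p_n$ is polynomially bounded, and therefore $p_1=1$.

Since $\mathbf 1$ occurs in $A$, this gives $a=0$. Thus $\varphi'=-\varphi$, and theorem 5.1(c) yields $\ell'(G_sX)\leq\varphi(s)$. In particular $\ell'\leq0$ on $\mathcal D_0$.

**Step 3: Finiteness.** Let $A_1,\dots,A_j$ be the homogeneous components of $G(\mathbf 1\oplus V\oplus V^*)$. For simple $A$ let $p(A)$ be the least length of a tensor word in the $A_i$ in which $A$ occurs. This defines a gauge.

By Dickson's lemma the exponent vectors of the words of degree zero form a finitely generated monoid. Let $U$ be the direct sum of $\mathbf 1$ and the words given by its generators. Then every simple $A\in\mathcal D_0$ with $p(A)\leq n$ occurs in $U^{\otimes n}$.

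Suppose that $\mathcal D_0$ has infinitely many simple objects. Then each $U^{\otimes(n+1)}$ has a factor that does not occur in $U^{\otimes n}$, so $p(U^{\otimes(n+1)})>n$. Lemma 2.2 gives a valuation with $\ell'(U)\geq1$, contrary to step 2.

Finally, if $A,A'\in\mathcal D_s$ are simple, then $A'$ occurs in $A\otimes(A^*\otimes A')$. This proves (b).

**Step 4: Eigenvalues.** This is Vafa's determinant argument, compare [Et]. Fix a homomorphism $\tau:k^\times\to\mathbb R$. For an automorphism $f$ of a non-zero object, let $\bar\tau(f)$ be the mean of $\tau$ over the eigenvalues of $f$, weighted by rank. Determinants on the socle filtration show $\bar\tau(fg)=\bar\tau(f)+\bar\tau(g)$.

Put $h(A)=\bar\tau(z_A)$. By (2.1),
$$h(A\otimes A')-h(A)-h(A')=2\bar\tau(c^2_{A,A'}).$$
By the hexagon identity this expression is additive under tensor products in $A'$. It is also a weighted mean of its values on the composition factors of $A'$. So for fixed $A$ it is bounded on $\mathcal D_0$, and hence zero there.

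It follows that $h$ is additive and bounded on $\mathcal D_0$, hence zero. Thus $h(A\otimes A')=h(A)$ for $A'\in\mathcal D_0$. If $A,A'$ have the same degree, then $h(A)=h(A\otimes A^*\otimes A')=h(A')$.

As $\tau$ was arbitrary, the eigenvalues of $z$ on $\mathcal D_s$ agree up to roots of unity. Now (2.1) gives (c). ∎

## 7. Weights for generic braidings

From now on $\operatorname{char}k=0$ and $V$ is generic. Let $\Gamma$ be the torsion-free group generated by the eigenvalues of the full twists $\theta_n=(c_1\cdots c_{n-1})^n$. The double braiding of $V^{\otimes m}$ and $V^{\otimes n}$ is $\theta_{m+n}(\theta_m\otimes\theta_n)^{-1}$, a product of commuting maps. So for positive $X,Y$ the map $c^2_{X,Y}$ is diagonalizable with eigenvalues in $\Gamma$.

Keep the valuation chosen in section 6. For a space graded by a group $\Lambda$ with a homomorphism $\deg:\Lambda\to\mathbb R$, a *top vector* is a weight vector of maximal degree. A *top functional* is a non-zero functional supported on one weight space of maximal degree.

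**Proposition 7.1.** *There are a finitely generated abelian group $\Lambda$ with a homomorphism $\deg:\Lambda\to\mathbb R$, a symmetric bicharacter $b$ whose square $\beta$ takes values in $\Gamma$, and a tensor functor $\omega$ from $\mathcal C$ to $\Lambda$-graded vector spaces. The weights of $\omega(V)$ generate $\Lambda$, and the following hold.*

*(a) $\dim\omega(X)=\dim X$.*

*(b) For $x\in\omega(X)_\lambda$ and $y\in\omega(Y)_\mu$,*
$$\omega(c)(x\otimes y)\in b(\lambda,\mu)\,y\otimes x+\sum_{\deg\nu>0}\omega(Y)_{\mu-\nu}\otimes\omega(X)_{\lambda+\nu}.$$

*(c) The space $\omega(V)$ is spanned by vectors $(\mathrm{id}\otimes\xi)(t)$. Here $\xi$ is a top functional of $\omega(Y)$ for a positive $Y$, and $t$ is a top vector of $\omega(Z)$ for a subcomodule $Z\subset V\otimes Y$.*

*Proof.* For positive $X,Y$, the double braiding of $\mathcal D$ on $\operatorname{top}X\otimes\operatorname{top}Y$ is the top component of $G(c^2_{X,Y})$. It is diagonalizable with eigenvalues in $\Gamma$. By theorem 6.1(c) it is a scalar. Direct sums show that this scalar depends only on $\ell(X)$ and $\ell(Y)$.

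By theorem 5.1(c) the objects $\operatorname{top}X$ with $X$ positive generate $\mathcal D$. So the scalars extend to a symmetric bicharacter $\beta$ of $\Lambda_0$, and $c^2_{A,A'}=\beta(s,u)$ for all $A\in\mathcal D_s$ and $A'\in\mathcal D_u$.

As $\Lambda_0$ is free, $\beta$ has a symmetric square root $b_0$. Dividing the braiding by $b_0$ makes $\mathcal D$ symmetric. The length of $A^{\otimes n}$ is at most $(\operatorname{rk}A)^n$. By Deligne's theorem [De] there is a symmetric tensor functor from $\mathcal D$ to super vector spaces.

Let $\omega$ be its composite with $G$. Let $\Lambda\subset\Lambda_0\times\mathbb Z/2$ be generated by the weights, and let $b$ be the product of $b_0$ with the sign bicharacter. Then (b) and (c) follow from theorem 5.1.

Let $d$ be the dimension function of Deligne's functor. On $\mathcal D_0$ the ratio $\operatorname{rk}/d$ is multiplicative, and it is bounded away from $0$ and $\infty$. So it equals $1$. Hence $\operatorname{rk}A\,\operatorname{rk}A^*=d(A)^2$ for homogeneous $A$, and
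$$2\dim X=\sum_s\big(\operatorname{rk}G_s(X)+\operatorname{rk}G_s(X)^*\big)\geq2\dim\omega(X).$$
The reverse inequality is (2.2). ∎

## 8. Generic braidings and quantum supergroups

**Theorem 8.1.** *Let $(V,c)$ be a generic braiding of finite growth in characteristic zero. Then $\omega$ is a braided tensor functor to the modules for a supergroup datum. For $M=\omega(V)$ and every $n$, the braid group representations $V^{\otimes n}$ and $M^{\otimes n}$ are isomorphic.*

*Proof.* **Step 1: The algebras $U^\pm$.** Write $\omega(c)=\mathrm{flip}\circ\Theta\circ\mathbf b$, where $\mathbf b$ acts by $b(\lambda,\mu)$ in weights $\lambda,\mu$. Then $\Theta=\sum\Theta_\nu$, where $\Theta_\nu$ changes the weights by $(\nu,-\nu)$. One has $\Theta_0=1$, and all other $\nu$ that occur have positive degree.

Let $U^+_\nu$ be the span of the natural endomorphisms of $\omega$ obtained by taking matrix coefficients of $\Theta_\nu$ in its second factor. Define $U^-_{-\nu}$ with the first factor. Let $\Delta u$ denote the action of a natural endomorphism $u$ on tensor products.

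By the hexagon identities $U^\pm$ are algebras, generated by the finitely many coefficients that come from $V\oplus V^*$. So their weight spaces are finite-dimensional, and the degrees of the weights of $U^+$ are well ordered. Moreover $\Theta=\sum e_a\otimes f_a$ is the canonical element of a perfect pairing $\langle\,,\rangle$.

Write $K_a$ for $K_\nu$ if $e_a$ has weight $\nu$. The hexagon identities read
$$\Delta E=\sum_{a,a'}\langle E,f_af_{a'}\rangle\,e_aK_{a'}\otimes e_{a'},\qquad
\Delta F=\sum_{a,a'}\langle e_ae_{a'},F\rangle\,f_{a'}\otimes f_aK_{a'}^{-1}.\tag{8.1}$$
Thus $U^\pm$ are dually paired connected braided Hopf algebras with diagonal braiding. Call an element *decomposable* if it lies in the square of the augmentation ideal. An element of non-zero weight is primitive exactly if it is orthogonal to the decomposable elements.

These algebras have finite Gelfand-Kirillov dimension. Indeed, the coefficients of $\Theta$ at $X$ form a quotient of $\omega(I_X)$, where $I_X$ is the image of $X^*\otimes X$ in the coend of $\mathcal C$. This space has dimension $\dim C_X$. Now take $X=(\mathbf 1\oplus V\oplus V^*)^{\otimes n}$.

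Every $\Delta u$ commutes with $\omega(c)$. For primitive $E\in U^+_\nu$ and primitive $F\in U^-_{-\nu}$, with $K=K_\nu$, this says
$$\sum e_a\otimes[E,f_a]=\sum\big(e_aE\otimes f_aK^{-1}-Ee_a\otimes Kf_a\big),\tag{8.2}$$
$$\sum[e_a,F]\otimes f_a=\sum\big(K^{-1}e_a\otimes Ff_a-e_aK\otimes f_aF\big).\tag{8.3}$$
In particular, if $E\in U^+_\nu$ and $F\in U^-_{-\nu}$ and one of them is primitive, then
$$[E,F]=\langle E,F\rangle(K^{-1}-K).\tag{8.4}$$
For general $E$ the same identity gives, by induction on the degree, $U^+U^-\subset U^-U^0U^+$. Here $U^0$ is the span of the $K_\nu$. So $U=U^-U^0U^+$ is an algebra.

**Step 2: Faithfulness at the top.** In this step and the next, top vectors and top functionals belong to positive comodules.

Suppose that a primitive $F$ kills all top vectors. Take $\xi,t$ as in proposition 7.1(c), and apply $\mathrm{id}\otimes\xi$ to $(\Delta F)t=0$. Since $\xi F=0$, this shows that $F$ kills $(\mathrm{id}\otimes\xi)(t)$. So $F$ vanishes on $\omega(V)$, and therefore $F=0$.

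Similarly, suppose that a primitive $E$ satisfies $\xi E=0$ for all top functionals. Applying $\mathrm{id}\otimes\xi$ to $(\Delta E)t=0$ gives $E=0$.

Both statements hold without primitivity. Indeed, tensor products of top vectors are top vectors, and the same holds for top functionals. So by (8.1) a homogeneous counterexample of least degree would be primitive.

Taking tensor products once more, one finds for each $\nu$ a single top vector $w$ for which $F\mapsto Fw$ is injective on $U^-_{-\nu}$. Likewise there is a single top functional $\xi$ for which $E\mapsto\xi E$ is injective on $U^+_\nu$.

**Step 3: No primitive element has $b(\nu,\nu)=1$.** Suppose that $0\neq F\in U^-_{-\nu}$ is such an element. Choose $E$ with $\langle E,F\rangle=1$. Then $K$ commutes with $E$ and $F$. Taking traces in (8.4) on the eigenspaces of $K$ gives $K^2=1$. This means $\beta(\nu,-)=1$.

Choose $\xi\in\omega(Y)^*$ and $w\in\omega(W)$ as in step 2, of weights $\lambda$ and $\mu$. One has $\xi U=\xi U^+$. Let $\bar Y$ be the quotient of $\omega(Y)$ dual to this space, and let $v\in\bar Y_\lambda$ satisfy $\xi(v)=1$.

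Choose $y\in\bar Y_{\lambda-\nu}$ with $\xi(Ey)=\langle E,F\rangle$ for all $E\in U^+_\nu$. Since $F$ is orthogonal to products, $e_ay=\langle e_a,F\rangle v$ for every $e_a$ of non-zero weight. Hence
$$\Theta(y\otimes w)=y\otimes w+v\otimes Fw.$$
By (8.3) and $K^2=1$, every $e_a$ of non-zero weight kills $Fw$. So on $\bar Y\otimes\omega(W)$,
$$c^2(v\otimes Fw)=\beta(\lambda,\mu)\,v\otimes Fw,\qquad
c^2(y\otimes w)=\beta(\lambda,\mu)\,y\otimes w+\eta\,v\otimes Fw$$
with $\eta\neq0$. As $Fw\neq0$, this contradicts the diagonalizability of $c^2_{Y,W}$.

For a primitive $E\in U^+_\nu$ use the transposed computation on $\omega(Y)\otimes U^-w$. The vector $y\otimes w$ is replaced by the functional $\xi\otimes\zeta$, where $\zeta(Fw)=\langle E,F\rangle$.

**Step 4: Real weights.** Let $\pm\nu$ be the weight of a primitive element, and put $q_\nu=b(\nu,\nu)^{-1}$. Since $q_\nu^2\in\Gamma$, either $q_\nu=-1$ or $q_\nu$ is not a root of unity. In the second case call $\nu$ *real*.

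For real $\nu$, relation (8.4) defines an action of a quantum $\mathfrak{sl}_2$ on each $\omega(X)$, with generators $E,F,K$. By [Ja, chapter 2] there is a homomorphism $\nu^\vee:\Lambda\to\mathbb Z$ with
$$\beta(\nu,\lambda)^{-1}=q_\nu^{\nu^\vee(\lambda)},\qquad\nu^\vee(\nu)=2.$$
A non-zero operator of weight $\mu$ that commutes with $F$ is a lowest weight vector for the adjoint action on $\operatorname{End}\omega(X)$. So $\nu^\vee(\mu)\leq0$. If it commutes with $E$, then likewise $\nu^\vee(\mu)\geq0$.

**Step 5: No non-zero primitive element is decomposable.** Take a counterexample in $U^+$ or $U^-$ with $\deg\nu$ minimal. The two cases are symmetric, so let it be $F\in U^-_{-\nu}$.

In lower degrees the pairing is perfect on the primitive elements, and these generate. Choose dual bases $E_i,F_i$ of them, of weights $\pm\alpha_i$. The algebra generated by the $F_i$ maps onto their Nichols algebra. This map is injective below $\deg\nu$ and kills $F$. So the Nichols algebra has a minimal defining relation of some multidegree $(n_i)$ with
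$$\nu=\sum n_i\alpha_i.$$
By (8.3), $F$ commutes with all $E_i$.

If $\nu$ is real, step 4 gives $\nu^\vee(\alpha_i)\leq0$ for all $i$. This contradicts $\nu^\vee(\nu)=2$. Hence $q_\nu=-1$. Step 4 also gives
$$\alpha_i^\vee(\nu)\leq0\quad\text{for all real }\alpha_i.\tag{8.5}$$

Consider the braided subspace spanned by $F$ and the $F_i$. It consists of primitive elements of $U^-$, so its Nichols algebra has finite Gelfand-Kirillov dimension. By fact 1 of section 2.3 it is of super type.

The equation $\nu=\sum n_i\alpha_i$ gives a vector in the radical of its root lattice. By fact 2, every component that contains a vertex $i$ with $n_i\neq0$ has type $\mathfrak{sl}(m|m)$. So $(n_i)$ is one of the degrees listed in fact 3, and each of them is impossible.

- The degree $2\alpha_i$ gives $q_\nu=1$.
- The degree $\alpha_i+\alpha_j$ gives $q_\nu=1$ if both labels are $-1$. If $\alpha_i$ is real, then $\alpha_i^\vee(\nu)=2$, contrary to (8.5).
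- The degree $2\alpha_i+\alpha_j$ gives $\alpha_i^\vee(\nu)=3$, contrary to (8.5).
- The degree $\alpha_{i-1}+2\alpha_i+\alpha_{i+1}$ gives $q_\nu=q_{i-1,i-1}q_{i+1,i+1}$. This is $1$ or not a root of unity.

**Step 6: Conclusion.** By step 5 the algebras $U^\pm$ are the Nichols algebras of their primitive elements, and the pairing is perfect on these. By fact 1 they are of super type. For dual bases $E_i,F_i$, formulas (8.2) to (8.4) give the commutation relations of definition 2.3. The braiding $\omega(c)$ is given by (2.3).

Let $N$ be a finite-dimensional representation of the braid group. The space $\operatorname{Hom}(N,V^{\otimes n})$ of equivariant maps is the kernel of a morphism in $\mathcal C$, and $\omega$ carries it to $\operatorname{Hom}(N,M^{\otimes n})$. So both have the same dimension. By Auslander's criterion [Bo], these dimensions determine a finite-dimensional module up to isomorphism. ∎

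## 9. The Gelfand-Kirillov dimension of Nichols algebras of generic braidings

Call $(V,c)$ *irreducible* if there is no subspace $0\neq V'\neq V$ such that $V^{\otimes n}\otimes V'$ is stable under $c^2_{V^{\otimes n},V}$ for all $n$.

Let $\lambda_1,\dots,\lambda_p$ be the highest weights of the composition factors of $M$. The *extended diagram* of $V$ is the Dynkin diagram of the diagonal braiding $b(\gamma,\gamma')$, where $\gamma,\gamma'$ run through the list
$$-\alpha_1,\dots,-\alpha_m,\ \lambda_1,\dots,\lambda_p.$$
For a root $\gamma$ of this braiding let $|\gamma|$ be the sum of its coefficients at the last $p$ vertices.

**Theorem 9.1.** *Let $(V,c)$ be a generic braiding of finite growth in characteristic zero.*

*(a) If $\mathfrak B(V)$ has finite Gelfand-Kirillov dimension, then the extended diagram is of super type, apart from isolated vertices with label $1$.*

*(b) The converse holds if $M$ is semisimple. In this case the Hilbert series of $\mathfrak B(V)$ is*
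$$\prod_{b(\gamma,\gamma)=-1}(1+t^{|\gamma|})\prod_{b(\gamma,\gamma)\neq-1}(1-t^{|\gamma|})^{-1},$$
*where $\gamma$ runs through the positive roots with $|\gamma|>0$. The Gelfand-Kirillov dimension is the number of factors in the second product.*

*(c) If $V$ is irreducible, then $M$ is simple.*

*Proof.* By theorem 8.1, $\mathfrak B(V)$ and $\mathfrak B(M)$ have the same Hilbert series. The construction in [U1, §4] makes $M$ a Yetter-Drinfel'd module over $U^-\#k\Lambda$ with the same braiding. The identities for $\Theta$ that it needs are (8.1) and (8.3).

Ufer's theorem [U1, §7] concerns a graded Yetter-Drinfel'd module $M$ over $\mathfrak B(W)\#k\Lambda$ whose highest weight vectors form its first component $M_0$ and generate it. It states that
$$\mathfrak B(M)\#\mathfrak B(W)\cong\mathfrak B(M_0\oplus W)$$
as graded braided Hopf algebras. A simple module is graded by the number of $F_i$ applied to its highest weight vector. So the theorem applies to semisimple $M$, with $\mathfrak B(W)=U^-$. The right side is then the Nichols algebra of the extended diagram.

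Since $U^-$ has polynomial growth, $\mathfrak B(M)$ has polynomial growth if and only if the right side does. Fact 1 of section 2.3 gives the criterion. Dividing the two PBW product formulas gives the Hilbert series.

For general $M$ choose a composition series. The associated graded algebra of $\mathfrak B(M)$ maps onto the Nichols algebra of the semisimplification of $M$. This proves (a).

For (c), the matrix coefficients of the maps $c^2_{V^{\otimes n},V}$ in the first factor span a subobject of the algebra $V\otimes V^*$. By Burnside's theorem they generate this algebra. The functor $\omega$ preserves this property. So $M$ has no proper non-zero submodule. ∎

**Corollary 9.2.** *Suppose that $V$ is generic and is a comodule over a cosemisimple coquasitriangular Hopf algebra of finite Gelfand-Kirillov dimension. Then its datum is of finite Cartan type, $M$ is semisimple, and theorem 9.1(b) applies.*

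*Proof.* Suppose $q_{ii}=-1$. Then $E_i^2=0$, and $E_i$ is non-zero on $M$. For a comodule $X$ over the cosemisimple Hopf algebra, let $d(X)$ be the dimension of the homology of $E_i$ on $\omega(X)$.

This function is additive by semisimplicity and multiplicative by the Künneth formula. It is non-zero on non-zero objects, because $\mathbf 1$ is a summand of $X\otimes X^*$. So it is a dimension function with $d(V)<\dim V$, contrary to (2.2).

Hence all $\alpha_i$ are real, and the datum is of finite Cartan type. For such data the finite-dimensional weight modules are semisimple [ARS]. ∎
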